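# Two-periodicity of instanton homology for ribbon homology cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daemi, Lidman, Miller Eismeier and Saveliev proved that the instanton Floer homology of the boundary of a Mazur manifold is 2-periodic. We extend this to homology cobordisms that start at an arbitrary homology sphere and have any number of 1- and 2-handles. The cobordism map is split injective. Its cokernel is 2-periodic, with any coefficients, once all but one of the framings are sufficiently large. The proof uses a new exact triangle for 3-manifolds with torsion-free first homology, and a module structure on the Floer groups of all reframings.

## 1. Introduction

Homology spheres, balls and cobordisms are integral, smooth and oriented. We write $I_*(Y;R)$ for Floer's $\mathbb Z/8$-graded instanton homology, and omit $R$ when $R=\mathbb Z$. A graded module $M_*$ is *2-periodic* if $M_k\cong M_{k+2}$ for all $k$.

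### Previous results

Saveliev [Sa] introduced
$$\nu(Y)=\tfrac12\sum_{k=0}^7(-1)^{(k+1)(k+2)/2}\dim I_k(Y;\mathbb Q)$$
as a candidate homology cobordism invariant lifting the Rokhlin invariant. A 2-periodic summand contributes zero to $\nu$. The best result I know in this direction is the following.

**Theorem** (Daemi–Lidman–Miller Eismeier–Saveliev [DLMS]). *If $Y$ bounds a Mazur manifold, that is, a homology ball with one handle of each index $0,1,2$, then $I_*(Y;R)$ is 2-periodic for every ring $R$. In particular $\nu(Y)=0$.*

Daemi, Lidman, Vela-Vick and Wong [DLVW] showed that a homology cobordism without 3-handles induces an injection on $I_*(\,\cdot\,;\mathbb Q)$.

### New results

Let $W\colon Z\to Y$ be a homology cobordism between homology spheres, obtained from $[0,1]\times Z$ by attaching $n\ge1$ one-handles and $n$ two-handles. For $m\in\mathbb Z^n$, let $W_m\colon Z\to Y_m$ be obtained by adding $m_j$ to the framing of the $j$-th 2-handle. It is again a homology cobordism, with the same fundamental group.

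**Theorem A.** *The map $I_*(W_m;R)\colon I_*(Z;R)\to I_*(Y_m;R)$ is split injective for every $m$ and every ring $R$. There is a constant $C$, independent of $R$, such that its cokernel is 2-periodic whenever*
$$m_1\ge0\ \text{ and }\ m_2,\dots,m_n\ge C,\qquad\text{or}\qquad m_1\le 0\ \text{ and }\ m_2,\dots,m_n\le -C. \tag{$*$}$$

For $n=1$, condition $(*)$ always holds. The theorem of [DLMS] is the case $Z=S^3$, $n=1$. The next two corollaries remove these two restrictions separately.

**Corollary B.** *Let $X$ be any homology ball built from a 0-handle, 1-handles and 2-handles. If $m$ satisfies $(*)$, then $I_*(\partial X_m;R)$ is 2-periodic for all $R$, and $\nu(\partial X_m)=0$. This covers infinitely many hyperbolic homology spheres that bound no Mazur manifold.*

**Corollary C.**

1. *If a homology cobordism $Z\to Y$ consists of one 1-handle and one 2-handle, then $I_*(Y;R)$ is the direct sum of $I_*(Z;R)$ and a 2-periodic module. In particular, every connected sum of boundaries of Mazur manifolds has 2-periodic instanton homology.*
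2. *The invariant $\nu$, and the property that $I_*$ is 2-periodic, are preserved by homology cobordisms with at most one 1-handle and at most one 3-handle (and no 0- or 4-handles), and by their compositions.*

Some condition on the framings is needed when $n\ge2$. For the Poincaré sphere $\Sigma$, the manifold $\Sigma\#-\Sigma$ bounds $(\Sigma\setminus B^3)\times[0,1]$, which has $n=2$. By a computation of Daemi–Miller Eismeier–Scaduto reported in [DLMS], $I_*(\Sigma\#-\Sigma)$ is not 2-periodic. Our proofs do not use that computation.

The constant $C$ is not explicit. We do not decide whether $\nu$ is invariant under all homology cobordisms.

### Method

The idea we take from [DLMS] is that the cobordism raising a framing by one carries two bundles. They give maps $f$ and $g$ of degrees $0$ and $2$, and each map lies in an exact triangle. For a Mazur manifold both maps are isomorphisms. In general neither is.

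We regard the $2n$ maps $f_j,g_j$ as commuting variables acting on the sum of the cokernels over all $m\in\mathbb N^n$. This module is finitely generated, so it defines a coherent sheaf on $(\mathbb P^1)^n$. The exact triangles show that the sheaf vanishes at the $2^n$ corners $\{0,\infty\}^n$. A Hilbert function argument then gives periodicity for large $m$.

This requires Floer groups and triangles for the trivial bundle over manifolds with arbitrary $b_1$, which we construct in §§2–3. The authors of [DLMS] remark that such a triangle exists for $b_1=1$ if the Alexander polynomial has no roots on the unit circle. We need no such hypothesis.

We take as known the standard analysis of perturbed instantons: the index formula, Uhlenbeck–Floer compactness, holonomy perturbations, orientations, and gluing of regular solutions [D, K, KM, MMR]. We also use Scaduto's proof of Floer's triangle [Sc], recalled in §3.

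## 2. Floer homology when $H_1$ is torsion-free

An oriented 1-manifold $w$ in a 3-manifold, or an oriented surface $c$ in a cobordism, determines a $U(2)$-bundle. We use connections with fixed determinant, modulo determinant-one gauge transformations. A connection is *irreducible*, *abelian* or *central* according as its stabiliser is $\{\pm1\}$, $U(1)$ or $SU(2)$. The topological energy $\kappa$ is normalised so that a bubble has $\kappa=1$. Trajectories flow down the perturbed Chern–Simons functional $CS+\pi$.

An *object* is a closed connected oriented 3-manifold $N$ with $H_1(N)\cong\mathbb Z^b$, of one of two types.

* *Admissible:* $N$ carries a 1-manifold $w$ meeting some closed oriented surface an odd number of times. For small perturbations there are no reducible critical points.
* *Marked:* $w=\varnothing$, and a basis $\gamma_1,\dots,\gamma_b$ of $H_1(N)$ is given. Homology spheres are marked objects.

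### 2.1. The perturbation on a marked object

Austin and Braam [AB] used special perturbations to treat torsion-free $H_1$ in equivariant Floer theory over $\mathbb R$. We use the following one.

Represent the $\gamma_j$ by disjoint solid tori $S^1\times D^2$. Let $\omega$ be a bump 2-form on $D^2$ of integral one, and put
$$\pi_0(A)=-\epsilon\sum_{j=1}^b\int_{D^2}\operatorname{tr}\operatorname{Hol}_{\gamma_j\times\{z\}}(A)\,\omega(z).$$
There are $2^b$ central flat connections $\theta$. Define the *height*
$$h(\theta)=-\tfrac12\sum_j\operatorname{Hol}_{\gamma_j}(\theta),\qquad \operatorname{Hol}_{\gamma_j}(\theta)\in\{\pm1\}.$$
Then $\pi_0(\theta)=4\epsilon\, h(\theta)$.

**Lemma 2.1.** *For small $\epsilon>0$, the reducible critical points of $CS+\pi_0$ are exactly the central flat connections, and they are nondegenerate. Of the $3b$ zero eigenvalues of the Hessian of $CS$ at $\theta$, exactly $3(h(\theta)+b/2)$ become negative.*

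*Proof.* Let a critical point preserve a splitting $L\oplus L^{-1}$. By the critical point equation (see [BD]), $L$ is flat outside the solid tori. In the $j$-th solid torus its curvature is a fixed nonzero multiple of $\epsilon\sin\alpha_j(z)\,\omega$, where $e^{i\alpha_j(z)}$ is the holonomy around $\gamma_j\times\{z\}$. The curvature vanishes on the circle direction, so $\alpha_j$ is constant.

Thus $c_1(L)$ is a fixed multiple of $\epsilon\sum_j\sin\alpha_j\,PD[\gamma_j]$. This class is integral and small, so it vanishes, and every $\sin\alpha_j=0$. The connection is therefore flat with holonomy $\pm1$ on a basis of $H_1$, so it is central. Conversely, central connections are critical for every gauge-invariant perturbation.

The Hessian of $CS$ at $\theta$ has kernel $H^1(N)\otimes\mathfrak{su}(2)$. On this kernel the Hessian of $\pi_0$ is a positive multiple of
$$\epsilon\sum_j\operatorname{Hol}_{\gamma_j}(\theta)\,|\langle a,\gamma_j\rangle|^2.$$
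This form is nondegenerate and has the stated index. First-order perturbation theory finishes the proof. ∎

Now add a much smaller generic holonomy perturbation, to obtain $\pi$ for which all irreducible critical points and trajectories are regular. Lemma 2.1 remains true, and we may assume
$$|\pi(\theta)-4\epsilon\, h(\theta)|<\epsilon. \tag{1}$$
For either type of object, let $C(N)$ be the free abelian group on the irreducible critical points, with Floer's differential.

### 2.2. The index

Let $X\colon N\to N'$ be a cobordism between marked objects. For central connections $\theta,\theta'$ on the ends, set
$$\delta=-\tfrac12\big(\chi(X)+\sigma(X)\big)+h(\theta)-h(\theta').$$
This is additive under composition. A connection $A$ with these limits has
$$\operatorname{ind}A+3=8\kappa(A)+3\delta,\qquad \kappa(A)\in\tfrac14\mathbb Z. \tag{2}$$

Indeed, the unperturbed index with exponential decay is
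$$8\kappa-\tfrac32(\chi+\sigma)-\tfrac32(1+b)-\tfrac32(1+b').$$
By Lemma 2.1, the perturbation adds $3(h(\theta)+b/2)$ at the incoming end and $3(b'/2-h(\theta'))$ at the outgoing end. The same calculation with $\mathfrak u(1)$ in place of $\mathfrak{su}(2)$ shows that $\delta$ is the expected dimension of the space of abelian solutions from $\theta$ to $\theta'$.

Call a cobordism $(X,c)$ between objects *tame* if every central connection on it has $\delta\ge0$. Compositions of tame cobordisms are tame.

### 2.3. Families and compactness

A *family* on $(X,c)$ is a family of metrics and perturbations over a polytope $\Pi$ of dimension at most two. Over proper faces, the metric may be broken along hypersurfaces of two kinds.

* A *level* is an object separating the two ends of $X$.
* A *neck* is a copy of $S^3$ or $T=S^1\times S^2$ that cuts off a *cap*.

The caps are $B^4$, $S^1\times D^3$, $U=\overline{\mathbb{CP}}{}^2\setminus B^4$ and $V=(D^2\times S^2)\#\overline{\mathbb{CP}}{}^2$. The cap $V$ is a neighbourhood of two $(-1)$-spheres, and its bundle is always nontrivial on both. It may be further broken along the boundary of a neighbourhood of either sphere. Necks and caps carry no perturbation.

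Cutting along levels divides $X$ into *pieces*, and the corresponding face of $\Pi$ is a product of families on the pieces. The *weight* $s$ of a piece is one more than the dimension of its family, so the weights add up to $\dim\Pi+1$. The *main part* of a piece is what remains after removing any caps that have been cut off.

We choose small holonomy perturbations, inductively over the faces, with the following property.

**(R)** *Over each open face, irreducible solutions on a main part are regular in the family, and abelian solutions are regular as solutions of the abelian equation.*

The usual argument gives this (compare [K], [ME, Ch. 4]). At a solution $A$, interior holonomy perturbations span a dense subspace of those self-dual forms on a compact core of the main part that are invariant under the stabiliser of $A$. An invariant element of the cokernel of the universal linearisation therefore vanishes on the core, and hence everywhere by unique continuation. Now apply Sard–Smale to the two strata separately. We do not require regularity normal to the reducible strata.

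We also take the perturbations so small that solutions have $\kappa>-\frac14$. By (2), solutions with central limits then have $\kappa\ge0$.

**Lemma 2.2.** *Suppose that each piece occurring in a family, of weight $s$, satisfies:*

* **(H1)** *every central connection on its main part has $\delta\ge1-s$, where $\delta$ is computed for the whole piece;*
* **(H2)** *if $s=3$, every connection on the piece with central limits has $\kappa\neq0$.*

*Consider a parametrised moduli space of dimension $d\le1$ with irreducible limits. Then no broken instanton in its compactification has a central critical point on an end or a level. The same holds for spaces of unparametrised trajectories of dimension $d\le1$ on $\mathbb R\times N$.*

*Proof.* A broken instanton is a chain $A_1,\dots,A_r$. Each $A_i$ is either a trajectory on a cylinder, to which we give weight $s_i=0$, or a solution on a piece of weight $s_i\ge1$. Caps, trajectories on necks, and bubbles are counted in the index and energy of the component to which they are attached. We call $A_i$ irreducible, abelian or central according to its main part.

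Let $z_i\in\{0,1,2\}$ count how many of the incoming and outgoing limits of $A_i$ are central, and put
$$e_i=\operatorname{ind}A_i+s_i+\tfrac32z_i.$$
Gluing at a central critical point adds $3$ to the index, so
$$\textstyle\sum_i e_i=d+1. \tag{3}$$

*Irreducible components.* We claim that $e_i\ge1+\frac32z_i$. Without caps this follows from regularity, since a bubble adds $8$ to the index.

With a cap, the parameter lies in a face of dimension at most $s_i-2$. So the main part, with its limit on $T$ free to vary, has index at least $2-s_i$. A cap other than $V$ adds $8\kappa\ge0$. The cap $V$ adds $8\kappa-3$, which is at least $-1$ because $V$ has no projectively flat connection. This proves the claim.

*Reducible components.* Both limits are central, so (2) gives $e_i=8\kappa+3\delta+s_i$.

Suppose $s_i=0$. Apart from bubbles, a reducible trajectory has $\kappa=0$, because it lives on a trivial line bundle and has flat limits. Hence $\pi(\theta)\ge\pi(\theta')$. By (1), the integer $\delta=h(\theta)-h(\theta')$ is nonnegative. Thus $e_i\ge0$.

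Suppose $s_i\ge1$. Then $\delta\ge1-s_i$. For central components this is (H1). For abelian components it follows from (R): cutting off a cap lowers the dimension of the face by at least one, while the cap contributes $0$ or $-1$ to $\delta$. Therefore
$$e_i\ge8\kappa+3-2s_i.$$
This is at least $1$ if $s_i=1$, and at least $-1$ if $s_i=2$. If $s_i=3$, then (H2) gives $8\kappa\ge2$, so again $e_i\ge-1$.

At most one component has weight two or more, so the reducible components contribute at least $-1$ in total. Suppose a central critical point occurs. The component preceding the first such point and the component following the last one are distinct and irreducible, and each has $e_i\ge\frac52$. Then (3) gives $d+1\ge4$, a contradiction. ∎

**Proposition 2.3.** *The group $C(N)$ is a chain complex, and its homology $I(N)$ is a finitely generated invariant of the object $N$. A tame cobordism with a homology orientation induces a map $I(X,c)$, which depends on $c$ only through its homology class relative to the boundary data. These maps respect composition. They are unchanged by blowing up a point away from $c$.*

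*Proof.* The usual proofs count ends of moduli spaces of dimension at most one, on cylinders or in families with $\dim\Pi\le1$. Tameness gives (H1), and (H2) is vacuous. By Lemma 2.2, only irreducible critical points occur on ends and levels. Hence all main parts are irreducible and regular, and the usual proofs apply.

For invariance, note that the product cobordism between two choices of data for one object has $\delta=0$ on central connections, so it is tame. For the blow-up formula, stretch along $\partial U$, where the trivial connection on $U$ is unobstructed. ∎

For homology spheres and admissible objects these are Floer's groups.

Regarding signs, suppose that $b^+(X)=0$ and both ends of $X$ induce isomorphisms on $H_1$. Then $X$ has a canonical homology orientation. These orientations are preserved by composition and by diffeomorphisms relative to the boundary, and we always use them.

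## 3. Two exact triangles

Let $N$ be an object. Let $K\subset N$ be a knot with meridian $\mu$ and with a Seifert surface $F$ disjoint from $w$ and from the loops $\gamma_j$. Then $N'=N_{-1}(K)$ is an object with the same $w$ or marking. The manifold $N_0(K)$ underlies two objects.

* $N^\circ$ has the same $w$. If $w=\varnothing$, it is marked by $\gamma_1,\dots,\gamma_b,\mu$.
* $N^\bullet$ has the core of the surgery torus added to $w$. It is admissible.

Consider the 2-handle cobordisms
$$N\xrightarrow{\,G\,}N'\xrightarrow{\,Q\,}N_0(K)\xrightarrow{\,P\,}N.$$
Write $c_0=[0,1]\times w$, and let $\hat F$ denote $F$ capped off by a disc. It has square $-1$ in $G$ and square $0$ in $P$. Define
$$\begin{aligned}
f&=I(G,c_0), & q^\bullet&=I(Q,c_0+\text{cocore}), & p^\bullet&=I(P,c_0+\text{core}),\\
g&=I(G,c_0+\hat F), & q^\circ&=I(Q,c_0), & p^\circ&=I(P,c_0+\hat F).
\end{aligned}$$

**Theorem 3.1.** *These six cobordisms are tame, and the following triangles are exact:*
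$$\cdots\to I(N)\xrightarrow{f}I(N')\xrightarrow{q^\bullet}I(N^\bullet)\xrightarrow{p^\bullet}I(N)\to\cdots,$$
$$\cdots\to I(N)\xrightarrow{g}I(N')\xrightarrow{q^\circ}I(N^\circ)\xrightarrow{p^\circ}I(N)\to\cdots.$$

*Proof.* **Tameness.** The values of $\chi+\sigma$ on $G,Q,P$ are $0,1,1$. Central connections exist only if $w=\varnothing$, and then only on the cobordisms defining $f$, $q^\circ$ and $p^\circ$. They have the same holonomy around $\gamma_j$ at both ends, so the $\gamma_j$ do not contribute to $\delta$.

* For $f$ we get $\delta=0$.
* For $q^\circ$, the holonomy around $\mu\subset N^\circ$ is $+1$. So $\delta=-\frac12-(-\frac12)=0$.
* For $p^\circ$, the curve $\mu\subset N^\circ$ bounds a disc in $P$ meeting $\hat F$ once, so its holonomy is $-1$. So $\delta=-\frac12+\frac12=0$.

**Scaduto's argument.** The bundles in each row form a surgery triad in the sense of [Sc]. The first row is Floer's. The second is the triad of [DLMS, §2.1], rewritten by using $F$ to trivialise the extra bundle data on $N'$ and then pushing a copy of $\hat F$ from $Q$ into $P$.

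We recall the proof in [Sc, §§3, 5]. Number the objects cyclically as $N_i$, and write $X_{ij}$ for the composite cobordisms.

Each $X_{i,i+2}$ contains a $(-1)$-sphere on which the bundle is nontrivial. It carries an interval of metrics, broken along $N_{i+1}$ at one end and along $\partial U$ at the other.

Each $X_{i,i+3}$ carries a pentagon of metrics. Its sides are broken along the two levels, the two copies of $\partial U$, and $T=\partial V$. Replacing $V$ by $S^1\times D^3$ turns $X_{i,i+3}$ into $[0,1]\times N_i$.

Counting isolated instantons on one-, two- and three-step cobordisms gives maps $\phi,\psi,\xi$. The ends of the one-dimensional moduli spaces give, with suitable signs,
$$d\psi+\psi d+\phi\phi=0,\qquad d\xi-\xi d+\phi\psi+\psi\phi=\iota.$$
The faces broken along $\partial U$ contribute nothing, for index reasons, and $\iota$ is the count over the $T$-side.

The solutions of least energy on $V$ form an interval, which maps with degree $\pm1$ to the interval of flat connections on $T$. The flat connections on $S^1\times D^3$ do the same. Hence $\iota$ is homotopic, up to sign, to the map of the product cobordism. If that map is an isomorphism on homology, the triangle detection lemma [Sc, Lemma 5.1] gives exactness.

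The hypotheses of [Sc] on the $N_i$ serve two purposes:

* (a) only irreducible critical points occur on the $N_i$ in the compactifications, which forces all main parts to be irreducible;
* (b) the final product cobordism induces an isomorphism.

The rest of the argument concerns the caps and the gluing of regular solutions. So it remains to check (a) and (b).

**Proof of (a).** We verify the hypotheses of Lemma 2.2. They concern only pieces with both ends marked. For $s=1$, (H1) is tameness.

In general the main part contains $[0,1]\times\gamma_j$, which misses $c$. So only $\mu$ contributes to the height difference of a central connection, and
$$\delta\ge-\tfrac12(\chi+\sigma+t),$$
where $t$ is the number of ends equal to $N^\circ$. For two consecutive cobordisms, $\chi+\sigma+t=2$. For three, it is $2$ or $4$. This proves (H1).

On a three-step cobordism with marked ends, $c$ is a closed surface of square $-1$. In the first triangle it is the sphere formed by the cocore and the core. In the second it consists of the two copies of $\hat F$. Hence $\kappa\equiv-c^2/4=\frac14\pmod{\mathbb Z}$, which proves (H2).

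**Proof of (b).** This is standard if $N_i$ is admissible. Suppose $N_i$ is marked. For each marking loop $\gamma$, the annulus $[0,1]\times\gamma$ meets $c$ an even number of times: twice for $\mu\subset N^\circ$, and otherwise not at all. So central connections on the product have equal heights at the two ends.

The product and its reverse are therefore tame, and by Proposition 2.3 they induce inverse isomorphisms. Lemma 2.2 also applies to the family that stretches this product along $T$. ∎

## 4. Ribbon cobordisms over the integers

Let $\overline W\colon Y\to Z$ be the reverse of $W$. Over $\mathbb Q$, the next result is due to [DLVW]. We use their description of the double, and Donaldson's analysis of surgery on a loop [D, Theorem 7.16].

**Proposition 4.1.** *The map $I(\overline W)\circ I(W)$ is an automorphism of $I_*(Z;\mathbb Z)$.*

*Proof.* Each 2-handle and its mirror image form a copy of $D^2\times S^2$. So $\overline W\circ W$ is obtained from $([0,1]\times Z)\#n(S^1\times S^3)$ by surgery on the attaching circles $\ell_1,\dots,\ell_n$.

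After sliding 1-handles, we may assume that $\ell_j$ is homologous to a standard circle $\ell'_j$ cancelling the $j$-th 1-handle. Surgery on all the $\ell'_j$ gives the product cobordism. We exchange $\ell_j$ for $\ell_j'$ one at a time, so it suffices to prove the following.

*Claim.* Let $E$ be a cobordism between homology spheres with $H_1(E)=\mathbb Z$, $\chi(E)=-2$ and $\sigma(E)=0$. Let $\ell,\ell'$ be disjoint framed loops representing the same generator. Then the surgered cobordisms $E_\ell$ and $E_{\ell'}$ induce the same map, up to a sign in each degree.

*Step 1: one moduli space for both maps.* Remove neighbourhoods of both loops to obtain $E^-$, which has two extra cylindrical ends modelled on $T$. The based flat connections on $T$ form a Morse–Bott nondegenerate copy of $SU(2)$.

Let $\mathcal M_d$ be the $d$-dimensional moduli space on $E^-$, with irreducible limits on the homology spheres and arbitrary flat limits on the two copies of $T$. The limiting holonomies around $\ell$ and $\ell'$, transported to a base point, are sections $\rho_\ell,\rho_{\ell'}$ of one bundle of groups over $\mathcal M_d$, with fibre $SU(2)$. For generic perturbations, $\mathcal M_d$ is regular and both sections are transverse to the identity section.

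For $d\le3$ there is no breaking at a central connection on the homology spheres. Indeed, $\delta=1$ on $E$, so every reducible component has $e_i\ge0$, and (3) would give $d+1\ge5$. Bubbling, or loss of energy on a $T$-end, costs at least $8$ in index, so it does not occur either. Thus these spaces are compactified by ordinary breaking at irreducible critical points.

To obtain $E_\ell$, fill the $\ell$-end with $D^2\times S^2$ and the $\ell'$-end with $S^1\times D^3$. These fillings contribute $8\kappa-3$ and $8\kappa$ to the index, where each $\kappa$ is a nonnegative integer. So as both necks are stretched, index-zero instantons on $E_\ell$ converge to flat connections on the fillings and to points of $\mathcal M_3$ with $\rho_\ell=1$.

Conversely, both fillings have $b^+=0$, so their flat connections are unobstructed, and each such point glues uniquely [D, MMR]. Hence, up to orientation conventions, $I(E_\ell)$ is given by counting $\{\rho_\ell=1\}\subset\mathcal M_3$. Likewise $I(E_{\ell'})$ counts $\{\rho_{\ell'}=1\}\subset\mathcal M_3$.

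*Step 2: the two sections are homotopic.* In $\pi_1(E^-)=\pi_1(E)$, write $\ell=\ell'\prod_i[a_i,b_i]$. A homotopy of loops gives a homotopy of sections
$$\rho_\ell\simeq\rho_{\ell'}\prod_i[\rho_{a_i},\rho_{b_i}].$$

The point $(-1,-1)\in SU(2)^2$ has codimension six. After a small perturbation, each pair $(\rho_{a_i},\rho_{b_i})$ therefore avoids it on all $\mathcal M_d$ with $d\le3$.

The complement of $(-1,-1)$ deformation retracts onto $SU(2)\vee SU(2)$, equivariantly for conjugation. To see this, write $SU(2)=D^3/\partial D^3$ with $-1$ at the centre, and retract $D^3\times D^3\setminus\{0\}$ radially onto its boundary. The commutator is identically $1$ on the wedge. Thus each commutator section is homotopic to $1$, and $\rho_\ell\simeq\rho_{\ell'}$.

Make this homotopy $\rho_t$ transverse to $1$, keeping its endpoints fixed. We make all perturbations of sections by pulling back from the space of irreducible connections on a large compact part of $E^-$. They are then compatible with breaking.

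Counting $\{\rho_t=1\}$ in $[0,1]\times\mathcal M_2$ defines an operator. The ends of the corresponding 1-manifold in $[0,1]\times\mathcal M_3$ show that this operator is a chain homotopy between the two counts of Step 1. ∎

The composite chain map is thus a homotopy equivalence of free complexes. So $C(Y)$ is homotopy equivalent to $C(Z)\oplus D$, where $D$ is a finitely generated free complex with homology $\operatorname{coker}I(W)$. This proves the split injectivity in Theorem A for every $R$, with cokernel $H_*(D\otimes R)$.

Such a complex $D$ is determined up to homotopy by its homology. **It therefore suffices to prove periodicity over $\mathbb Z$.**

## 5. The system of cokernels

Let $u_j$ be a small meridian of the attaching circle $\ell_j$. We may regard $u=\bigcup u_j$ as an unlink in $Z$, with $[0,1]\times u\subset W$ disjoint from the handles. Let $\mu_j,\lambda_j$ be the meridian and longitude of $u_j$.

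Since $W$ is a homology cobordism, $u$ also has zero linking matrix in $Y$. So in both $Z$ and $Y$, the curve $\lambda_j$ bounds an oriented surface $F_j$ in the exterior of $u$.

Let $\mathbb N=\{0,1,2,\dots\}$. For $a\in(\mathbb N\cup\{\circ,\bullet\})^n$, define $W(a)\colon Z(a)\to Y(a)$ by the following surgeries along $[0,1]\times u$.

* If $a_j\in\mathbb N$, use the slope $\mu_j-a_j\lambda_j$.
* If $a_j=\circ$, use the slope $\lambda_j$.
* If $a_j=\bullet$, use the slope $\lambda_j$ and add the core of the filling to $w$.

When $w=\varnothing$, mark both ends by the $\mu_j$ with $a_j=\circ$. Then $W(a)$, with $c=[0,1]\times w$, is a homology cobordism, and it is tame in both directions. For $m\in\mathbb N^n$, Rolfsen twists identify $W(m)$ with $W_m$. Put
$$M(a)=\operatorname{coker}\big(I(W(a))\colon I(Z(a))\to I(Y(a))\big).$$

Suppose $a_j\in\mathbb N$, and apply §3 to the core of the $j$-th filling. Let $a+e_j$, $a^\circ$ and $a^\bullet$ denote the results of replacing $a_j$ by $a_j+1$, $\circ$ and $\bullet$.

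**Proposition 5.1.** *The maps of §3 descend to the groups $M(a)$ and have the following properties.*

1. *The maps $f_j,g_j\colon M(a)\to M(a+e_j)$, for all $j$, commute with one another. For $a\in\mathbb N^n$ they have degrees $0$ and $2$.*
2. *There are exact triangles, whose maps commute with $f_l$ and $g_l$ for $l\ne j$:*
$$M(a)\xrightarrow{f_j}M(a+e_j)\to M(a^\bullet)\to M(a),$$
$$M(a)\xrightarrow{g_j}M(a+e_j)\xrightarrow{q^\circ}M(a^\circ)\to M(a).$$
3. *The maps $q^\circ$ for consecutive values of $a_j$ satisfy $q^\circ f_j=\pm q^\circ$.*
4. *$M(a)=0$ if no entry of $a$ is an integer.*

*Proof.* The handles defining the triangle maps are attached inside the filling tori. Handles for different indices are therefore disjoint from each other and from the handles of $W$, and can be attached in either order.

The copies of $F_j$ in $Z$ and $Y$ give homologous capped surfaces. This is because $H_2$ of the exterior of $[0,1]\times u$ is generated by boundary tori, which bound in the fillings.

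By Proposition 2.3, $I(W(a))$ and $I(\overline{W(a)})$ therefore commute up to sign with all the triangle maps. Their composite is an automorphism when $a\in\mathbb N^n$, by Proposition 4.1. By the five lemma and induction on the number of non-integer entries, it is an automorphism for every $a$. So the triangles for $Z$ split off from those for $Y$, and the cokernels form exact triangles.

Reordering handles also shows that maps with different indices commute. To fix signs, choose homology orientations on the cobordisms $Q$ and $P$ for the index $j$ when the other integer entries are zero. Transport them along the canonically oriented cobordisms $G$ for the other indices. The same cobordisms underlie $f_l$ and $g_l$, so all these squares commute exactly. This proves (2).

For (1), it remains to compare $f_jg_j$ with $g_jf_j$. The underlying cobordism consists of two $(-1)$-framed handles on parallel copies of $\lambda_j$. Capping $F_j$ with their cores gives orthogonal classes $v,v'$ of square $-1$. The two maps use the bundles $c_0+v$ and $c_0+v'$.

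The two cores and the annulus between them form a $(-2)$-sphere in the class $v-v'$, disjoint from $c_0$. The Dehn twist in this sphere is the identity near the boundary and exchanges $v$ and $v'$. Hence $f_jg_j=g_jf_j$. Between homology spheres, the degree of $I(G,c)$ is $-2c^2$ [DLME, Proposition 3.4], which gives the degrees $0$ and $2$.

For (3), the composite consists of a $(-1)$-framed and a $0$-framed handle on parallel copies of $\lambda_j$. Attach the $0$-framed handle first. The other is then attached along a $(-1)$-framed unknot, so it is a blow-up away from $c_0$.

For (4), zero-surgery on $u_j$ cancels the surgery on $\ell_j$. So both $Z(a)$ and $Y(a)$ are diffeomorphic to $Z\#n(S^1\times S^2)$.

If some entry is $\bullet$, the bundle on $Y(a)$ is nontrivial on a 2-sphere. It then has no projectively flat connection, so $I(Y(a))=0$.

If every entry is $\circ$, then $Z(a)$ and $Y(a)$ are isomorphic as marked objects, because orientation-preserving diffeomorphisms of $Z\#n(S^1\times S^2)$ realise all of $GL_n(\mathbb Z)$ on $H_1$. A split injection between isomorphic finitely generated abelian groups is onto. ∎

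## 6. Commutative algebra

For $A\subset\{1,\dots,n\}$, let $S_A=\mathbb Z[f_j,g_j:j\in A]$. Fix the entries $b$ outside $A$. By Proposition 5.1(1),
$$L(A,b)=\bigoplus_{m\in\mathbb N^A}M(m,b)$$
is an $S_A$-module.

A prime ideal of $S_A$, or of $\mathbb F\otimes S_A$ for a field $\mathbb F$, is a *corner prime* if it contains exactly one of $f_j,g_j$ for each $j\in A$. When $A=\varnothing$, every prime is a corner prime.

**Lemma 6.1.** *The module $L=L(A,b)$ is finitely generated. If no entry of $b$ is an integer, then $L_{\mathfrak p}=0$ for every corner prime $\mathfrak p$.*

*Proof.* We use induction on $|A|$. For $A=\varnothing$, the claims follow from Propositions 2.3 and 5.1(4).

Otherwise choose $j\in A$ and put $A'=A\setminus\{j\}$. For $t\in\mathbb N\cup\{\circ,\bullet\}$, let $L^t$ be the $S_{A'}$-module obtained by fixing the $j$-th entry to be $t$. Each $L^t$ is finitely generated by induction, and $L=\bigoplus_{t\in\mathbb N}L^t$.

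By Proposition 5.1(3), the submodules $q^\circ(L^t)\subset L^\circ$ increase with $t\ge1$. Since $L^\circ$ is Noetherian, they stabilise at some $t_0$. For $t\ge t_0$, exactness gives
$$L^{t+1}=f_jL^t+\ker q^\circ=f_jL^t+g_jL^t.$$
So $L$ is generated by $L^0,\dots,L^{t_0}$, and is finitely generated.

Now suppose that $b$ has no integer entry, and let $\mathfrak p$ be a corner prime. Write $\{f_j,g_j\}=\{x,y\}$ with $x\in\mathfrak p$ and $y\notin\mathfrak p$. The ideal $\mathfrak p'=\mathfrak p\cap S_{A'}$ is a corner prime.

For $t\ge1$, the quotient $L^t/xL^{t-1}$ embeds in $L^\circ$ or $L^\bullet$. Both vanish at $\mathfrak p'$ by induction. Moreover, $y$ is a unit at $\mathfrak p$ and maps $L^0$ into $L^1$. Hence $(L/xL)_{\mathfrak p}=0$, and Nakayama's lemma gives $L_{\mathfrak p}=0$. ∎

Grade $S_A$ by $\mathbb Z^A\times\mathbb Z/8$, with $\deg f_j=(e_j,0)$ and $\deg g_j=(e_j,2)$. We call $m$ *large* if all its coordinates are sufficiently large; this is vacuous for $A=\varnothing$.

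Let $\zeta\in\mathbb C$ satisfy $\zeta^8=1$ and $\zeta^2\ne1$. For a finitely generated graded $\mathbb F\otimes S_A$-module $L$, put
$$H_L(m)=\sum_{k\in\mathbb Z/8}\zeta^k\dim_{\mathbb F}L_{m,k}.$$

**Lemma 6.2.** *If $L$ vanishes at every corner prime, then $H_L(m)=0$ for large $m$.*

*Proof.* Put $\eta=\zeta^2$. For the free module of rank one,
$$H(m)=\prod_{j\in A}\frac{1-\eta^{m_j+1}}{1-\eta}\qquad(m\in\mathbb N^A).$$
Every finitely generated graded module has a finite graded free resolution. So there are unique constants $c_B(L)$, for $B\subset A$, such that
$$H_L(m)=\sum_{B\subset A}c_B(L)\prod_{j\in B}\eta^{m_j}\qquad\text{for large }m.$$

Fix $B$. Put $(x_j,y_j)=(f_j,g_j)$ for $j\in B$, and $(x_j,y_j)=(g_j,f_j)$ otherwise. Let $J$ be the kernel of $x_j$ on $L$. The exact sequence
$$0\to J\to L\xrightarrow{x_j}L\to L/x_jL\to0$$
gives
$$(1-\lambda)\,c_B(L)=c_B(L/x_jL)-\lambda\, c_B(J),$$
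where $\lambda=\eta^{-1}$ for $j\in B$ and $\lambda=\eta$ otherwise. In either case $\lambda\neq1$.

Both $J$ and $L/x_jL$ are killed by $x_j$ and vanish at the corner primes. Repeating this for each $j$, it suffices to prove $c_B(L)=0$ when every $x_j$ kills $L$.

In that case $L$ is a finitely generated multigraded module over $\mathbb F[y_j:j\in A]$. It vanishes at the corner prime $(x_j:j\in A)$. So each homogeneous generator is killed by a nonzero polynomial in the $y_j$, and hence by a monomial. Thus $L_m=0$ for large $m$, and $c_B(L)=0$. ∎

To return to integer coefficients, let $\Phi$ range over the functors
$$L\mapsto L\otimes\mathbb Q,\qquad L\mapsto p^eL/p^{e+1}L\quad(p\text{ prime},\ e\ge0).$$
These preserve finite generation and commute with localisation.

**Lemma 6.3.** *Let $L$ be a finitely generated graded $S_A$-module. Suppose that for each $\Phi$ and each $\zeta$ as above, $H_{\Phi L}(m)=0$ for large $m$. Then the graded abelian group $L_{m,*}$ is 2-periodic for large $m$.*

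*Proof.* The $\mathbb Z$-torsion submodule of $L$ is finitely generated, so one integer $D>0$ kills it. Each group $L_{m,k}$ is therefore determined up to isomorphism by its rank and by the dimensions of $p^eL_{m,k}/p^{e+1}L_{m,k}$ with $p^{e+1}\mid D$.

This involves only finitely many $\Phi$. For each of them and for large $m$, the Fourier transform of $k\mapsto\dim(\Phi L)_{m,k}$ is supported on $\zeta=\pm1$. So this function is 2-periodic. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** By §4, it remains to show that $M(m)$ is 2-periodic under $(*)$.

First take $A=\{1,\dots,n\}$. By Lemma 6.1, the module $L=L(A,\varnothing)$ is finitely generated and vanishes at all corner primes. The same then holds for every $\Phi L$. Lemmas 6.2 and 6.3 give $C_0$ such that $M(m)$ is 2-periodic whenever all $m_j\ge C_0$.

Next take $A=\{2,\dots,n\}$, and write $L^t$ for the module with first entry $t$. Fix $t\in\mathbb N$. By Lemma 6.1, $L^\circ$ and $L^\bullet$ vanish at all corner primes. By the exact triangles, both maps
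$$f_1,\ g_1\colon L^t\to L^{t+1}$$
are isomorphisms at all corner primes. So are $\Phi(f_1)$ and $\Phi(g_1)$.

Apply Lemma 6.2 to their kernels and cokernels. Since the degrees are $0$ and $2$, for large $m\in\mathbb N^A$ we get
$$H_{\Phi L^t}(m)=H_{\Phi L^{t+1}}(m)=\zeta^2H_{\Phi L^t}(m).$$
Hence $H_{\Phi L^t}(m)=0$. By Lemma 6.3, there is $C(t)$ such that $M(t,m_2,\dots,m_n)$ is 2-periodic whenever $m_2,\dots,m_n\ge C(t)$.

The maximum of $C_0$ and the $C(t)$ with $0\le t<C_0$ handles the first case of $(*)$.

For the second case, reverse orientation, so that $-W_m=(-W)_{-m}$. The complex $C(-Y)$ is dual to $C(Y)$ under $k\mapsto-3-k$, and likewise for $Z$. By universal coefficients and cancellation for finitely generated abelian groups, the cokernel for $W_m$ is 2-periodic exactly when the cokernel for $-W_m$ is. Apply the first case to $-W$ and enlarge $C$. ∎

**Proof of Corollary B.** Remove the 0-handle and apply Theorem A with $Z=S^3$, for which $I_*(S^3;R)=0$.

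For the last assertion we use the theorem of Chen and Lodha [CL]: a free product of two nontrivial left-orderable groups is not the normal closure of one element. They also use it to construct hyperbolic homology spheres that are not surgery on a knot.

Let $\Gamma$ be the free product of two copies of the left-orderable group $\pi_1\Sigma(2,3,7)$. It is perfect and has a balanced presentation, so it is $\pi_1(X)$ for a homology ball $X$ as in the statement.

By Myers [My], we may homotope the attaching link so that its complement in $\#n(S^1\times S^2)$ is hyperbolic. By Thurston's Dehn surgery theorem, $\partial X_m$ is hyperbolic for large $m$. The volumes converge from below to that of the link complement, so infinitely many of these manifolds are distinct.

Each $\pi_1(\partial X_m)$ surjects onto $\Gamma$, so it is not the normal closure of one element. The fundamental group of the boundary of a Mazur manifold is the normal closure of the belt circle of the 2-handle. So no $\partial X_m$ bounds a Mazur manifold. ∎

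**Proof of Corollary C.** The first statement of (1) is Theorem A with $n=1$. If $Y'$ bounds a Mazur manifold, attaching its 1-handle and 2-handle inside a ball in $Z$ gives such a cobordism $Z\to Z\#Y'$. The statement about connected sums follows by induction.

By (1) and cancellation, a homology cobordism with one 1-handle and one 2-handle preserves $\nu$ and 2-periodicity in both directions. A homology cobordism with one 1-handle and one 3-handle has two 2-handles. Slide them so that the first runs algebraically once over the 1-handle. The cobordism is then the composite of one as in (1) and the reverse of one as in (1). In the remaining cases the cobordism is a product, is as in (1), or is the reverse of one as in (1). This proves (2). ∎

## References

[AB] D. Austin and P. Braam, *Equivariant Floer theory and gluing Donaldson polynomials*, Topology 35 (1996).

[BD] P. Braam and S. Donaldson, *Floer's work on instanton homology, knots and surgery*, in The Floer Memorial Volume, Birkhäuser, 1995.

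[CL] L. Chen and Y. Lodha, *The Wiegold problem and free products of left-orderable groups*, arXiv:2510.26073.

[D] S. Donaldson, *Floer Homology Groups in Yang–Mills Theory*, Cambridge University Press, 2002.

[DLME] A. Daemi, T. Lidman and M. Miller Eismeier, *Filtered instanton homology and cosmetic surgery*, arXiv:2410.21248.

[DLMS] A. Daemi, T. Lidman, M. Miller Eismeier and N. Saveliev, *Mazur manifolds and instanton Floer homology*, arXiv:2611.36506.

[DLVW] A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, *Ribbon homology cobordisms*, arXiv:1904.09721.

[K] P. Kronheimer, *Four-manifold invariants from higher-rank bundles*, J. Differential Geom. 70 (2005).

[KM] P. Kronheimer and T. Mrowka, *Khovanov homology is an unknot-detector*, Publ. Math. IHÉS 113 (2011).

[ME] M. Miller Eismeier, *Equivariant instanton homology*, arXiv:1907.01091.

[MMR] J. Morgan, T. Mrowka and D. Ruberman, *The $L^2$-Moduli Space and a Vanishing Theorem for Donaldson Polynomial Invariants*, International Press, 1994.

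[My] R. Myers, *Excellent 1-manifolds in compact 3-manifolds*, Topology Appl. 49 (1993).

[Sa] N. Saveliev, *Floer homology and invariants of homology cobordism*, Internat. J. Math. 9 (1998).

[Sc] C. Scaduto, *Instantons and odd Khovanov homology*, J. Topol. 8 (2015); arXiv:1401.2093.
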